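\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremnn}{Theorem}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
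\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title{Contact Loci and Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We compute the codimension of a contact locus at each of its points,
up to an optimal error that depends only on the dimension of the
ambient variety. The formula is the one that Ein, Lazarsfeld and
Musta\c{t}\v{a} gave in terms of a log resolution, now evaluated on a
minimal model. It yields a sufficient condition and a necessary
condition, both best possible, for a valuation to come from an
irreducible component of a contact locus.

Let $X$ be a smooth quasi-projective complex variety of dimension
$n\ge 2$, with jet schemes $X_m$ and arc space $X_\infty$. Fix a
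non-zero ideal sheaf $\fra\subseteq\OO_X$, with subscheme of zeros $Z$.
Its contact loci are the cylinders
\[ \Cont^p(\fra)\ =\ \{\,\gamma\in X_\infty \mid \ord_\gamma(\fra)=p\,\},
\qquad p\ge 1. \]
Take a log resolution $X'\to X$ of $\fra$ which is an isomorphism over
$X\setminus Z$. Let $E=\sum E_i$ be the reduced inverse image of $Z$,
and write $K_{X'/X}=\sum k_iE_i$. The main theorem of \cite{ELM} cuts
$\Cont^p(\fra)$ into finitely many cylinders, according to the orders
$\nu_i$ of the lifted arc along the $E_i$. It shows that the piece
containing $\gamma$ has codimension
\begin{equation}\label{ELM.eqn}
\sum \nu_i(k_i+1)\ =\ \ord_\gamma(K_{X'/X}+E).
\end{equation}
This number depends on the resolution, since a piece can lie in the
closure of a larger one. Deciding which pieces give irreducible
components is the \emph{embedded Nash problem}, posed in
\cite[Remark~2.8]{ELM}. The intrinsic quantity behind it is the
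\emph{local codimension}
\[ c(\gamma)\ =\ \min\{\,\codim W \mid W \text{ an irreducible
component of }\Cont^p(\fra),\ \gamma\in W\,\}. \]

By a \emph{model} of $\fra$ we mean a projective birational morphism
$\pi:Y\to X$ from a normal variety such that $\pi$ is an isomorphism
over $X\setminus Z$, the ideal $\fra\cdot\OO_Y=\OO_Y(-D)$ is
invertible, and $(Y,\Delta)$ is log canonical for
$\Delta=D_{\rm red}$. A model is \emph{minimal} if $K_Y+\Delta$ is nef
over the blow-up $\Bl_\fra X$. Minimal models exist by \cite{BCHM}.
Every model carries the effective $\QQ$-Cartier divisor
\[ G\ =\ K_{Y/X}+\Delta, \]
whose support is $\Delta$. An arc of finite order along $\fra$ lifts
uniquely to $Y$, so the rational number $\ord_\gamma(G)$ is defined.

Our first result compares this number with the local codimension.

\begin{theoremalpha}\label{Thm.A}
Let $(Y,\Delta)$ be a minimal model of $\fra$. For every $p\ge1$ and
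every $\gamma\in\Cont^p(\fra)$,
\[ \ord_\gamma(G)\ \le\ c(\gamma)\ <\ \ord_\gamma(G)+n-1. \]
Moreover there is an integer $b\ge1$, independent of $p$ and $\gamma$,
such that the first inequality is an equality for the arc
$\gamma(t^b)$.
\end{theoremalpha}

Theorem \ref{Thm.A} applies at once to the embedded Nash problem. Let
$w=q\cdot\ord_F$ be a divisorial valuation, with $q$ a positive
integer. The arcs of order $q$ along $F$ at a general point of $F$ have
as closure in $X_\infty$ an irreducible cylinder $C(w)$, whose
codimension is the log discrepancy $A_X(w)$. Each component of a
contact locus is dense in some $C(w)$; see \cite[\S2]{ELM} and
\cite{dFEI}. Following \cite{BBLFP}, call $w$ a \emph{contact
valuation} if $w(\fra)>0$ and $C(w)$ is the closure of a component of
$\Cont^{w(\fra)}(\fra)$. For general $\gamma\in C(w)$, the integer
$A_X(w)-c(\gamma)$ is non-negative, and it vanishes exactly when $w$ is
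a contact valuation. The log discrepancy of $w$ with respect to
$(Y,\Delta)$ is $A_{Y,\Delta}(w)=A_X(w)-w(G)$, so Theorem \ref{Thm.A}
reads
\[ A_{Y,\Delta}(w)-(n-1)\ <\ A_X(w)-c(\gamma)\ \le\ A_{Y,\Delta}(w). \]
This proves

\begin{corollaryalpha}\label{Cor.B}
Let $(Y,\Delta)$ be a minimal model of $\fra$, and let $w$ be a
divisorial valuation with $w(\fra)>0$.
\begin{enumerate}
\item[(i)] If $A_{Y,\Delta}(w)<1$, then $w$ is a contact valuation.
\item[(ii)] If $w$ is a contact valuation, then $A_{Y,\Delta}(w)<n-1$.
\end{enumerate}
\end{corollaryalpha}

\noi Both constants are optimal in every dimension, even for
hypersurfaces. One might hope for a single threshold separating the
contact valuations from the others, but for $n\ge3$ there is none.
Every rational number in $[1,n-1)$ is the log discrepancy of a contact
valuation, and also of a valuation which is not one (Example
\ref{sharp}). We do not classify the contact valuations in that range.

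The closest earlier result is due to Budur, de la Bodega, de Lorenzo
Poza, Fern\'andez de Bobadilla and Pe{\l}ka \cite{BBLFP}. For
hypersurfaces they proved that $A_{Y,\Delta}(w)=0$ is a sufficient
condition, in analogy with the theorem of de Fernex and Docampo
\cite{dFD} on the classical Nash problem. They also solved the problem
for unibranch plane curves; semihomogeneous singularities are studied
in \cite{dLPH}. Part (i) is an easy extension of their criterion, and
the substance of the corollary is (ii). Its form recalls Shokurov's
bound on minimal log discrepancies, proved for isolated Fano cones in
\cite{LZ} and in general in \cite{Landi}. That bound concerns a minimum,
whereas (ii) concerns every component, and we do not use it.

Our second result replaces the dimension by the codimension of the
center.

\begin{theoremalpha}\label{Thm.C}
Let $(Y,\Delta)$ be any model of $\fra$, and let $w$ be a contact
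valuation whose center on $Y$ has codimension $k\ge2$. Then
\[ A_{Y,\Delta}(w)\ <\ k-1. \]
\end{theoremalpha}

\noi Together with Corollary \ref{Cor.B}, this solves the embedded Nash
problem, in every dimension, for the valuations centered in codimension
at most two on a minimal model.

The upper bounds are obtained in two steps. The exact formula for
$\gamma(t^b)$ is proved by going backwards through a run of the minimal
model program. At each divisorial contraction we deform arcs along free
rational curves, which are supplied by a recent theorem of Z.~Xu
\cite{Xu}. The idea of deforming an arc order by order along a rational
curve in an exceptional divisor goes back to Ishii and Koll\'ar
\cite{IK}. To pass from $\gamma(t^b)$ to $\gamma$, we let the source of
$\gamma(t^b)$ degenerate to $b$ branches through a point, each carrying
a copy of $\gamma$. Each additional branch costs at most $n-1$
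dimensions. After division by $b$, the error no longer depends on the
singularities of $Y$.

Section 1 contains the dimension estimates for degenerations of arcs.
Theorem \ref{Thm.A} is proved in Section 2. In Section 3 we prove
Theorem \ref{Thm.C}, estimate the dimension of a jet scheme at an
arbitrary point, and give the examples showing that the bounds are
sharp.

\section{Degenerations of arcs}

Our statements are local on $X$, so from now on $X$ is affine. For a
field $K\supseteq\CC$, a \emph{$K$-arc} is a morphism
$\Spec K[[t]]\to X$; an \emph{arc} is a $\CC$-arc. The contact locus
$\Cont^p(\fra)$ is open in the inverse image of the jet scheme
$Z_{p-1}\subseteq X_{p-1}$. Hence for $\gamma\in\Cont^p(\fra)$ we have
\begin{equation}\label{c.eqn}
c(\gamma)\ =\ np-\dim_\gamma Z_{p-1},
\end{equation}
where $\dim_\gamma$ is the largest dimension of an irreducible
component containing the truncation of $\gamma$. We use (\ref{c.eqn})
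to define $c$ on $K$-arcs of order $p$, and we put $c=0$ on $K$-arcs of
order zero. For fixed $p$, the function $c$ is a constructible function
of the $(p-1)$-jet, and it can only drop under specialization.

Both estimates of this section come from the following observation. Let
$\Lambda$ be a finite free algebra over $\CC[\eps]$ or $\CC[[\eps]]$.
The morphisms to $Z$ from the fibres of $\Spec\Lambda$ are parametrized
by a scheme of finite type over the base, the Weil restriction of $Z$.
A morphism $\Spec\Lambda\to Z$ is a section of this scheme. By
Chevalley's theorem \cite[IV, 13.1.3]{EGA}, the local dimension of the
fibres is upper semicontinuous along the section. Semicontinuity of
this kind was applied to jet schemes in \cite{Mu1}; see \cite{Mu2} for
schemes of maps from other finite schemes.

A \emph{wedge} on a variety is a morphism to it from
$\Spec\CC[[t,\eps]]$. Let $\varphi$ be a wedge on a model $Y$, and
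suppose that the arc $\gamma(t)=\varphi(t,0)$ has finite order $p$
along $\fra$. By Weierstrass preparation, $\varphi^*\fra$ is generated
by a distinguished polynomial $h\in\CC[[\eps]][t]$ of degree $p$. Let
$\tau_1,\dots,\tau_s$ be its distinct roots in an algebraic closure $K$
of $\CC((\eps))$. We say that $\varphi$ \emph{splits} $\gamma$ into the
$K$-arcs
\[ \gamma_j(t)\ =\ \varphi(\tau_j+t,\eps), \qquad 1\le j\le s. \]

\begin{lemma}\label{split}
In this situation
\[ c(\gamma)\ \le\ \sum_j c(\gamma_j)\qquad\text{and}\qquad
\ord_\gamma(G)\ =\ \sum_j\ord_{\gamma_j}(G). \]
\end{lemma}

\begin{proof}
The multiplicity $p_j$ of the root $\tau_j$ equals
$\ord_{\gamma_j}(\fra)$, and $\sum p_j=p$. Apply the observation above
to $\Lambda=\CC[[t,\eps]]/(h)$ and the section given by $\varphi$. The
special fibre is $Z_{p-1}$, and the geometric generic fibre is
$\prod_j(Z_{p_j-1})_K$. Thus
$\dim_\gamma Z_{p-1}\ge\sum_j\dim_{\gamma_j}Z_{p_j-1}$, which is the
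first assertion. A local equation of a Cartier multiple $kG$ pulls back
to a series dividing a power of $h$. Its distinguished polynomial has
degree $k\ord_\gamma(G)$ and has no roots other than the $\tau_j$, where
it vanishes to order $k\ord_{\gamma_j}(G)$. This gives the second
assertion.
\end{proof}

For the second estimate we let the source become reducible.

\begin{lemma}\label{family}
Let $p\ge1$ and $b\ge2$. There are a finite free $\CC[\eps]$-algebra
$\Lambda$ and an element $\sigma\in\Lambda$ with $\sigma^p=0$ having the
following fibres. At every $\eps\in\CC^*$ the fibre is isomorphic to
$\CC[t]/(t^{bp})$, with $\sigma=t^b$. At $\eps=0$ it is
\[ \Lambda_0\ =\ \CC[t_1,\dots,t_b]\big/
\big(t_it_j\ (i\ne j),\ t_1^p+\dots+t_b^p\big), \]
with $\sigma=t_1+\dots+t_b$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $b$-th root of unity. In the field
$\CC(\eps,z)$ put
\[ t_j\ =\ \frac{\eps\,\zeta^jz}{1-\zeta^jz}\quad(1\le j\le b),\qquad
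\sigma\ =\ \sum_j t_j\ =\ \frac{b\,\eps\, z^b}{1-z^b}. \]
Let $Q=\CC[\eps,t_1,\dots,t_b]$, graded by giving each generator degree
one. For $i\ne j$ we have
\[ (\zeta^i-\zeta^j)\,t_it_j\ =\ \eps\,(\zeta^jt_i-\zeta^it_j). \]
Hence $Q$ is spanned over $\CC[\eps]$ by $1$ and the positive powers of
the $t_j$. Their poles show that these elements form a basis. Therefore
$Q/(\eps)$ is the ring of the union of the coordinate axes in $\AAA^b$.
The fibre of $Q$ at a non-zero value of $\eps$ is the ring of
$\PP^1\setminus\{z^b=1\}$. On this curve $\sigma$ vanishes only at
$z=0$, where it is the $b$-th power of a formal coordinate $t$.

Take $\Lambda=Q/(\sigma^p)$; its fibres are as stated. The sequence
$\eps,\sigma^p$ is regular and homogeneous, so $\eps$ is not a zero
divisor in $\Lambda$. As $\Lambda$ is graded and $\Lambda_0$ has finite
length, $\Lambda$ is finite and free over $\CC[\eps]$.
\end{proof}

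\begin{proposition}\label{branches}
For $\gamma\in\Cont^p(\fra)$ and $b\ge2$ we have
\[ b\cdot c(\gamma)\ \le\ c\big(\gamma(t^b)\big)+(b-1)(n-1). \]
If $\gamma$ is general in $C(w)$, where $w$ is a contact valuation whose
center on $\Bl_\fra X$ has codimension $k$, then $n-1$ can be replaced
by $k-1$.
\end{proposition}

\begin{proof}
The truncation of $\gamma$ is a morphism $\Spec\CC[t]/(t^p)\to Z$.
Substituting $t=\sigma$ gives a morphism $\gamma(\sigma):\Spec\Lambda\to
Z$. By semicontinuity and (\ref{c.eqn}), the scheme
$H=\Hom(\Spec\Lambda_0,Z)$ has dimension at least
$nbp-c(\gamma(t^b))$ at the point $\gamma(\sigma)$.

Consider the algebra
\[ \Lambda_0'\ =\ \CC[t_1,\dots,t_b]\big/
\big(t_it_j\ (i\neq j),\ t_1^{p+1},\dots,t_b^{p+1}\big). \]
The kernel of $\Lambda'_0\to\Lambda_0$ is the line spanned by
$\sum t_j^p$, and it has square zero. Since $X$ is smooth, the map
$\Hom(\Spec\Lambda'_0,X)\to\Hom(\Spec\Lambda_0,X)$ is smooth of relative
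dimension $n$. Its source consists of the $b$-tuples of $p$-jets with a
common base point. So the inverse image $H'$ of $H$ satisfies
\begin{equation}\label{lower.H}
\dim_{(\gamma,\dots,\gamma)}H'\ \ge\ nbp+n-c\big(\gamma(t^b)\big).
\end{equation}

Choose generators $f_1,\dots,f_N$ of $\fra$. Let $M\subseteq X_p$ be the
set of jets of order at least $p$ along $\fra$, so that
$\dim_\gamma M=n(p+1)-c(\gamma)$. Define
\[ \lambda:M\lra X\times\AAA^N \]
by sending a jet $\delta$ to its base point and the coefficients of
$t^p$ in the $f_i(\delta)$. A tuple lies in $H'$ exactly when each $f_i$
pulls back to a scalar multiple of $\sum t_j^p$. Thus
\[ H'\ =\ \{\,(\delta_1,\dots,\delta_b)\in M^b\mid
\lambda(\delta_1)=\dots=\lambda(\delta_b)\,\}. \]
Write $\dim_\gamma M-e$ for the dimension at $\gamma$ of the fibre of
$\lambda$ through $\gamma$. Projection to the first factor gives
\[ \dim_{(\gamma,\dots,\gamma)}H'\ \le\ b\dim_\gamma M-(b-1)e. \]
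Comparing with (\ref{lower.H}), we find
\[ b\cdot c(\gamma)\ \le\ c\big(\gamma(t^b)\big)+(b-1)(n-e). \]

It remains to estimate $e$. Each component of $M$ is stable under the
substitutions $t\mapsto at$ with $a\in\CC^*$. These multiply the second
entry of $\lambda$ by $a^p$, and that entry is non-zero at $\gamma$.
Hence $\lambda$ is non-constant on every component through $\gamma$, and
$e\ge1$. If $\gamma$ is general in a component, then $e$ is the dimension
of the image of that component. The point of $X\times\PP^{N-1}$ defined
by $\lambda(\gamma)$ is the base point of the lift of $\gamma$ to
$\Bl_\fra X$. So in the second case of the proposition $e=(n-k)+1$.
\end{proof}

\section{Contact loci and minimal models}

We now prove Theorem \ref{Thm.A}, using the terminology of \cite{KM} for
singularities of pairs. If $(Y,\Delta)$ is a model, then
$(Y,\Delta-\eta D)$ is klt for small rational $\eta>0$, because
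$Y\setminus\Delta$ is smooth. Moreover $D$ is pulled back from
$\Bl_\fra X$. Thus results on klt pairs apply to $K_Y+\Delta$ over any
base dominating $\Bl_\fra X$.

In particular, let $(X',E)$ be a log resolution as in the Introduction.
By \cite[Corollary~1.4.2]{BCHM} there is a terminating $(K_{X'}+E)$-minimal
model program over the normalization of $\Bl_\fra X$, and likewise over
any model dominated by $X'$. All the pairs occurring in it are
$\QQ$-factorial dlt models of $\fra$. The first of these programs
produces a minimal model.

We begin with the lower bound.

\begin{proposition}\label{lower}
If $(Y,\Delta)$ is a minimal model, then $c(\gamma)\ge\ord_\gamma(G)$ for
every $\gamma\in\Cont^p(\fra)$.
\end{proposition}

\begin{proof}
By the base point free theorem \cite[Theorem~3.24]{KM}, some Cartier
multiple $kG$ is generated by sections over $\Bl_\fra X$. The sheaf
$\OO_Y(-D)$ is the pull-back of an ample line bundle on $\Bl_\fra X$.
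Hence for large $\ell$ the divisor $\ell D-kG$ is effective and
$\OO_Y(kG-\ell D)$ is globally generated. Its sections form an ideal
$\frb\subseteq\OO_X$, and
\[ \ord_\delta(\frb)\ =\ \ell p-k\ord_\delta(G)
\qquad\text{for all }\delta\in\Cont^p(\fra). \]
Let $W$ be a component of $\Cont^p(\fra)$ containing $\gamma$, and let
$\delta\in W$ be general. Then $\ord_\delta(\frb)\le\ord_\gamma(\frb)$,
so $\ord_\delta(G)\ge\ord_\gamma(G)$. Apply (\ref{ELM.eqn}) on a log
resolution dominating $Y$. Since $(Y,\Delta)$ is log canonical, we get
\[ \codim W\ =\ \ord_\delta(K_{X'/X}+E)\ \ge\ \ord_\delta(G)\ \ge\
\ord_\gamma(G). \qedhere \]
\end{proof}

For the upper bound we have to construct wedges. The geometric input is
the following theorem. Its analogue for curves of higher genus was
proved earlier by Jovinelly, Lehmann and Riedl \cite{JLR}.

\begin{theoremnn}[Z.~Xu, {\cite[Theorem~1.1]{Xu}}]
Let $P$ be a klt Fano variety. Then there is a free rational curve in
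the smooth locus of $P$, that is, a non-constant morphism
$f:\PP^1\to P_{\rm sm}$ such that $f^*T_{P_{\rm sm}}$ is globally
generated.
\end{theoremnn}

Let $S$ be the blow-up of $\Spec\CC[[t,\eps]]$ at its closed point, and
let $L\cong\PP^1$ be the exceptional curve. Every non-empty closed subset
of $S$ meets $L$.

\begin{proposition}\label{wedge}
Let $U$ be an affine klt variety, and let $g:V\to U$ be a projective
birational morphism whose exceptional locus is a prime divisor $F$.
Assume that $(V,F)$ is plt and that $-F$ is $\QQ$-Cartier and $g$-ample.
Let $\Sigma\subset F$ be closed, of codimension at least two in $F$.

Then there are an integer $d\ge1$ and a dense subset $F^\circ\subseteq F$
with the following property. For every arc $\gamma$ on $V$ with
$\gamma(0)\in F^\circ$ and $\ord_\gamma(F)=d$, there is a wedge $\varphi$
on $U$ with $\varphi(t,0)=g(\gamma(t))$ which lifts to a morphism
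$\psi:S\to V$ satisfying
\[ \psi^{-1}(F)=L\qquad\text{and}\qquad\psi^{-1}(\Sigma)=\emptyset. \]
\end{proposition}

\begin{proof}
\emph{Step 1: a Fano variety.} We use the orbifold cone construction; see
\cite{Ko04} and \cite[\S2.4]{LX}. Put $\Gamma=g(F)$. After shrinking $U$
around the generic point of $\Gamma$, choose $r\geq 1$ such that $rF$ is
Cartier and $\OO_U(rK_U)$ has a generator $\omega$. Consider
\[ q:\ T\ =\ \Spec_V\bigoplus_{k\in\ZZ}\OO_V(-kF)\ \lra\ V, \]
where $\Gm$ acts with weight $k$ on the $k$-th summand. The section $1$
of $\OO_V(F)$ is a function $s$ of weight $-1$ on $T$. Its divisor is
$T_0=q^*F$. The fibres of $q$ are orbits with finite stabilizers, and $q$
is a torsor over $V_{\rm sm}$. Locally on $V$, the variety $T$ is the
quotient of $\widetilde V\times\Gm$ by a free action of $\mu_r$. Here
$\widetilde V\to V$ is the cyclic cover defined by $F$, which is \'etale
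in codimension one. Hence $(T,T_0)$ is plt, and $T_0$ is klt by
adjunction.

Let $z\in\Gamma$ be general, and let $T_z$ be the fibre of
$T_0\to\Gamma$ over $z$. It is klt, and $\Gm$ acts on it generically
freely. Its quotient $g^{-1}(z)$ is a projective variety of positive
dimension on which $-F$ is ample. Therefore $T_z$ is the complement of
the vertex in $\Spec R$, where $R=H^0(T_z,\OO)$ is a finitely generated,
positively graded, normal domain of dimension at least two.

Let $\alpha=A_U(F)>0$. The form
$s^{-r\alpha}\,\omega\otimes(ds/s)^{\otimes r}$ generates
$\OO_T(r(K_T+T_0))$. Taking its residue and dividing by the $r$-th power
of a local volume form on $\Gamma$, we get a generator of
$\OO(rK_{T_z})$ of weight $r\alpha$. So $\Spec R$ is $\QQ$-Gorenstein,
and the exceptional divisor of the weighted blow-up of its vertex has log
discrepancy $\alpha$. This blow-up forms a plt pair with its exceptional
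divisor, since $T_z$ is klt. It follows that $\Spec R$ is klt. Now put
\[ P\ =\ \Proj R[y],\qquad \deg y=1. \]
The action of $\Gm$ on $\Spec R[y]$ is free in codimension one. Hence $P$
is klt and $\OO_P(-rK_P)\cong\OO_P(r\alpha+r)$. Thus $P$ is a klt Fano
variety.

\emph{Step 2: rational curves.} Let $T_z^\circ$ be the smooth locus of
$T_z$ with $q^{-1}(\Sigma)$ removed. Let $P^\circ\subseteq P$ be the
quotient of the part of $T_z^\circ\times\AAA^1$ on which $\Gm$ acts
freely. As $z$ is general, the complement of $P^\circ$ has codimension at
least two. The general deformation of a free rational curve is free and
misses a given closed set of codimension two, and these deformations
cover a dense open set \cite[II.3.5 and II.3.7]{Ko96}. By Xu's theorem, a
general point of $P$ is therefore the image of $[1:0]$ under a free curve
$f:\PP^1\to P^\circ$.

Let $d=\deg f^*\OO_P(1)>0$ and $\Omega=\AAA^2\setminus\{0\}$. The curve
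$f$ lifts to a morphism $\Omega\to T_z^\circ\times\AAA^1$. Its first entry
is a morphism
\[ u:\Omega\lra T_z^\circ,\qquad u(ax_0,ax_1)=a^d\cdot u(x_0,x_1). \]
The pull-backs under $u$ of the tangent bundles of $T_z$ and $T_0$
descend to vector bundles $\TT_z$ and $\TT$ on $\PP^1$. There are exact
sequences
\[ 0\to\OO\to\TT_z\oplus\OO(d)\to f^*T_{P^\circ}\to0,\qquad
0\to\TT_z\to\TT\to\OO^{\oplus\dim\Gamma}\to0. \]
Since $f$ is free, they give
\begin{equation}\label{vanishing}
H^1\big(\PP^1,\TT(k)\big)=0\qquad\text{for }k\ge0.
\end{equation}
We may translate $u$ by $\Gm$. So every general point of $T_z$ equals
$u(1,0)$ for some such $u$ and some $d$. As $\CC$ is uncountable, there is
one value of $d$ for which these points, with $z$ varying, form a dense
$\Gm$-stable subset of $T_0$. Fix this $d$, and let $F^\circ$ be the part
of the image of that subset which lies in $V_{\rm sm}$.

\emph{Step 3: the wedge.} Let $\gamma$ be as in the statement. Since $q$
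is a torsor near $\gamma(0)$, there is a unique lift $\tilde\gamma$ of
$\gamma$ to $T$ with $s(\tilde\gamma(t))=t^d$. Choose $u$ as above with
$u(1,0)=\tilde\gamma(0)$. Let $\Gm$ act on the coordinates
$(x_0,x_1,\rho)$ of $\Omega\times\AAA^1$ with weights $(1,1,-1)$. The
quotient is the blow-up at the origin of the plane with coordinates
$t=x_0\rho$ and $\eps=x_1\rho$. We claim that there is a formal morphism
$\Phi:\Omega\times\Spf\CC[[\rho]]\to T$, equivariant with respect to
$a\mapsto a^d$, such that
\[ \Phi|_{\rho=0}=u,\qquad s\circ\Phi=\rho^d,\qquad
\Phi(1,0,\rho)=\tilde\gamma(\rho). \]

Suppose that $\Phi$ has been constructed modulo $\rho^k$, with $k\ge1$.
The Cartier divisor $T_0$ is smooth along $u(\Omega)$, so
$s:T\to\AAA^1$ is smooth there. Hence equivariant extensions modulo
$\rho^{k+1}$ with $s\circ\Phi=\rho^d$ exist locally on $\PP^1$, as one sees
on the slices $x_0=1$ and $x_1=1$. They form a torsor under $\TT(k)$. Those
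which agree with $\tilde\gamma$ over $[1:0]$ form a torsor under
$\TT(k-1)$. By (\ref{vanishing}) this torsor has a global section, which
proves the claim.

The composite $q\circ\Phi$ descends to a morphism to $V$ from the formal
completion of $S$ along $L$. The ring of functions on that completion is
$\CC[[t,\eps]]$. Composing with $g$ therefore gives a wedge $\varphi$ on
$U$, and $\varphi(t,0)=g(\gamma(t))$. By Grothendieck's existence theorem
\cite[III, 5.4.1]{EGA}, the formal morphism comes from a morphism
$\psi:S\to V$ lifting $\varphi$. The equation $s\circ\Phi=\rho^d$ gives
$\psi^*F=dL$. Finally, the closed set $\psi^{-1}(\Sigma)$ does not meet
$L$, so it is empty.
\end{proof}

Fix now a model $(Y,\Delta)$, not necessarily minimal. Say that a $K$-arc
$\gamma$ of finite order along $\fra$ is \emph{good} if
\[ c(\gamma)\ \le\ \ord_\gamma(G). \]
By Lemma \ref{split}, an arc is good if some wedge on $Y$ splits it into
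good $K$-arcs. A prime divisor $F$ over $X$ is \emph{$b$-good} if the
general arc in $C(b\cdot\ord_F)$ is good.

\begin{lemma}\label{snc}
Let $V\to Y$ be a birational morphism from a smooth variety, not
necessarily proper. Suppose that the reduced inverse image $\sum F_i$ of
$Z$ has simple normal crossings and that each $F_i$ is $b$-good. Then a
$K$-arc on $V$ is good if its orders along the $F_i$ are finite multiples
of $b$. In particular, a $b$-good divisor is $kb$-good for all $k\ge1$.
\end{lemma}

\begin{proof}
The orders along the $F_i$ determine the orders along $\fra$ and $G$.
Consider first the arcs of order $b$ along one $F_i$ and of order zero
along the others. They form an irreducible cylinder whose general member
is good. Since $c$ can only drop under specialization, all $K$-arcs of
this kind are good.

In the general case, constructibility of $c$ allows us to assume $K=\CC$.
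Choose formal coordinates at $\gamma(0)$ in which the $F_i$ through this
point are given by $x_i=0$. Write $x_i(\gamma)=t^{b\nu_i}u_i(t)$, with
$u_i$ a unit. Define a wedge by
\[ x_i\ =\ u_i(t)\prod_{j=1}^{\nu_i}(t-a_{ij}\eps)^b, \]
where the $a_{ij}\in\CC$ are all distinct, and leave the other coordinates
unchanged. This wedge splits $\gamma$ into $K$-arcs of the first kind, so
$\gamma$ is good. For the last assertion, take $V$ to be a small
neighbourhood of the generic point of the divisor.
\end{proof}

\begin{theorem}\label{multiples}
For every model $(Y,\Delta)$ of $\fra$ there is an integer $b\ge2$ such
that
\[ c\big(\gamma(t^b)\big)\ \le\ b\cdot\ord_\gamma(G) \]
for all arcs $\gamma$ of finite order along $\fra$.
\end{theorem}

\begin{proof}
Choose a log resolution $(X',E)$ dominating $Y$ and isomorphic to it over
$X\setminus Z$. The orders of $\gamma(t^b)$ along the components of $E$
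are multiples of $b$. By Lemma \ref{snc} it suffices to show that each
component of $E$ is $b$-good for some $b$.

Run a $(K_{X'}+E)$-minimal model program over $Y$. On its last variety,
the log canonical divisor minus the pull-back of $K_Y+\Delta$ is
effective, exceptional and nef over $Y$. It vanishes by the negativity
lemma. So each boundary component $F$ of the last variety has
$A_X(F)=\ord_F(G)$. Since $C(\ord_F)$ has codimension $A_X(F)$, such a
divisor is $1$-good.

We now go backwards through the program. Flips do not change the set of
boundary divisors, so consider a divisorial contraction $g:V\to U$. Write
the boundary of $V$ as $F+\sum F_i$, where $F$ is the contracted divisor.
By induction all the $F_i$ are $b$-good for some $b$. We have to show that
$F$ is $b'$-good for some $b'$.

Let $\Theta$ be the closed set of points of $\bigcup F_i$ at which
$(V,F+\sum F_i)$ is not a simple normal crossing pair. A dlt pair has
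simple normal crossings at the generic points of the intersections of its
boundary divisors \cite[Theorem~4.16]{Ko13}. Hence $\Theta\cap F$ has
codimension at least two in $F$.

Shrink $U$ to an affine neighbourhood of the generic point of $g(F)$ on
which $r\,g(F_i)=\operatorname{div}(h_i)$ for some $r\ge1$ and all $i$. Let
$U'$ and $V'$ be the normalizations of $U$ and $V$ in the Galois extension
obtained by adjoining the roots $h_i^{1/rb}$. Then
\begin{equation}\label{divisible}
\text{each $g(F_i)$ pulls back to $b$ times a Cartier divisor on $U'$.}
\end{equation}
These covers are \'etale away from the boundary. Let $e$ and $e_i$ be the
ramification indices along $F$ and $F_i$, and let $F'\subset V'$ be the
reduced inverse image of $F$. The divisors $K_{V'}+F'$ and $K_{U'}$ are
the pull-backs of
\[ K_V+F+\sum\Big(1-\frac1{e_i}\Big)F_i\qquad\text{and}\qquad
K_U+\sum\Big(1-\frac1{e_i}\Big)g(F_i). \]
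By \cite[Proposition~5.20]{KM}, the pair $(V',F')$ is plt and $U'$ is klt.
Moreover $-F'$ is ample over $U'$, since $-F$ is $g$-ample. The components
of $F'$ are disjoint. So are their images in $U'$, because the fibres of
$V'\to U'$ are connected. After shrinking $U'$ we may thus assume that $F'$
is irreducible. Apply Proposition \ref{wedge} to $V'\to U'$, with $\Sigma$
the inverse image of $\Theta\cap F$. We obtain an integer $d$ and a dense
set $(F')^\circ$.

Choose an arc $\gamma$ on $V$ of order $ed$ along $F$, general enough that
$c(\gamma)$ and $\ord_\gamma(G)$ take their generic values on
$C(ed\cdot\ord_F)$. The base points of such arcs contain a dense open
subset of $F$. So we may assume that $\gamma(0)$ lies under a point of
$(F')^\circ$ at which the cover has the form
$(y_1,\dots,y_n)\mapsto(y_1^e,y_2,\dots,y_n)$ in formal coordinates. Then
$\gamma$ lifts to an arc through that point, of order $d$ along $F'$. The
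proposition provides a wedge on $U'$. Viewed as a wedge on $Y$, it splits
$\gamma$ into $K$-arcs $\gamma_j$.

The $\gamma_j$ factor through $S\setminus L$. The induced morphism $S\to V$
maps $S\setminus L$ into $V\setminus F$. The inverse image of $\Theta$
misses $L$, and is therefore empty. Thus the $\gamma_j$ are based at points
of $V\setminus F$ where the boundary has simple normal crossings. Near these
points $g$ is an isomorphism, so by (\ref{divisible}) the orders of the
$\gamma_j$ along the $F_i$ are multiples of $b$. By Lemma \ref{snc} the
$\gamma_j$ are good. Hence $\gamma$ is good, and $F$ is $ed$-good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.A}]
The first inequality is Proposition \ref{lower}. Let $b$ be as in Theorem
\ref{multiples}. That theorem and the first inequality give the equality
for $\gamma(t^b)$. Proposition \ref{branches} then yields
\[ c(\gamma)\ \le\ \ord_\gamma(G)+\Big(1-\frac1b\Big)(n-1)\ <\
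\ord_\gamma(G)+n-1. \qedhere \]
\end{proof}

\section{Applications to components of contact loci}

\noi\textit{Contact valuations.} To prove Theorem \ref{Thm.C}, we change
the ideal so that the given model becomes its blow-up.

\begin{proof}[Proof of Theorem \ref{Thm.C}]
Let $H$ be a $\pi$-ample Cartier divisor on $Y$. By the negativity lemma,
$D'=D+\pi^*\pi_*H-H$ is an effective Cartier divisor with support
$\Delta$, and $-D'$ is $\pi$-ample. For large $\ell$, the ideal
$\frb=\pi_*\OO_Y(-\ell D')$ therefore has the same zero set as $\fra$ and
has blow-up $Y$. The same holds for $\fra'=\fra\frb$. In particular
$(Y,\Delta)$ is a model of $\fra'$, with the same divisor $G$.

We check that $w$ is a contact valuation for $\fra'$. There is a contact
valuation $w'$ for $\fra'$ with $C(w)\subseteq C(w')$ and
$w'(\fra')=w(\fra')$. The inclusion gives $w'(\fra)\le w(\fra)$ and
$w'(\frb)\le w(\frb)$, so both are equalities. As $w$ is a contact
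valuation for $\fra$, it follows that $C(w)=C(w')$.

Now apply Theorem \ref{multiples} and the second part of Proposition
\ref{branches} to the ideal $\fra'$ and a general arc $\gamma\in C(w)$.
With $c$ computed for $\fra'$, they give
\[ A_X(w)\ =\ c(\gamma)\ \le\ w(G)+\Big(1-\frac1b\Big)(k-1). \]
Since $A_{Y,\Delta}(w)=A_X(w)-w(G)$ and $k\ge2$, the theorem follows.
\end{proof}

\begin{corollary}
Let $(Y,\Delta)$ be a minimal model of $\fra$. Let $w$ be a divisorial
valuation with $w(\fra)>0$ whose center on $Y$ has codimension at most two.
Then $w$ is a contact valuation if and only if $A_{Y,\Delta}(w)<1$.
\end{corollary}

\begin{proof}
If the center is a divisor, it is a component of $\Delta$ and
$A_{Y,\Delta}(w)=0$. The assertion now follows from Corollary
\ref{Cor.B}(i) and Theorem \ref{Thm.C}.
\end{proof}

\bigskip

\noi\textit{Jet schemes.} The jet schemes of $Z$ correspond to the closed
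conditions $\ord_\gamma(\fra)\ge p$, and the general arc over a component
may have order larger than $p$. They are brought within the scope of
Theorem \ref{Thm.A} by adding a variable. Let $y$ be the coordinate on
$\AAA^1$. Let $G^+$ be the divisor attached to a minimal model of the ideal
$\fra+(y)$ on $X\times\AAA^1$.

\begin{corollary}
Let $p\ge1$ and $\delta\in Z_{p-1}$. Choose any arc $\gamma$ on $X$
extending $\delta$, and put $\gamma^+(t)=(\gamma(t),t^p)$. Then
\[ 0\ \le\ (n+1)p-\ord_{\gamma^+}(G^+)-\dim_\delta Z_{p-1}\ <\ n. \]
\end{corollary}

\begin{proof}
The ideal $\fra+(y)$ defines a copy of $Z$, and $\gamma^+$ has order
exactly $p$ along it. By (\ref{c.eqn}) we have
$c(\gamma^+)=(n+1)p-\dim_\delta Z_{p-1}$. Apply Theorem \ref{Thm.A} in
dimension $n+1$.
\end{proof}

\bigskip

Finally we show that the constants cannot be improved.

\begin{example}\label{sharp}
Let $n\le p<d$, and let $\fra$ be the ideal on $X=\AAA^n$ generated by
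\[ f\ =\ x_1^p+x_2^d+\dots+x_n^d. \]
Let $Y$ be the weighted blow-up of the origin with weights proportional to
$(\frac1p,\frac1d,\dots,\frac1d)$. Write $F$ for its exceptional divisor
and $\widetilde Z$ for the proper transform of $Z$. The pair
$(Y,F+\widetilde Z)$ is locally a quotient of a simple normal crossing pair
by a finite group acting freely in codimension one, so it is log canonical.
Put $N=\ord_F(f)$ and $\theta=\frac1p+\frac{n-1}d<1$. Then
\[ G\ =\ \theta NF+\widetilde Z\ \equiv_X\ (\theta-1)NF \]
is ample over $X$. Thus $Y$ is a minimal model.

Let $w$ and $w'$ be the monomial valuations with weights $(1,\dots,1,1)$
and $(1,\dots,1,2)$. Both take the value $p$ on $f$. Both are centered at
the point $[1:0:\dots:0]$ of $F$, which is not on $\widetilde Z$. Hence
$w(G)=w'(G)=\theta p$, and
\[ A_{Y,\Delta}(w)\ =\ (n-1)\Big(1-\frac pd\Big),\qquad
A_{Y,\Delta}(w')\ =\ A_{Y,\Delta}(w)+1. \]
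The cylinder $C(w)$ consists of all arcs through the origin, and it has
codimension $n$. The arcs in $\Cont^p(\fra)$ based elsewhere form a cylinder
of codimension $p\ge n$, as $Z$ is smooth away from the origin. So $w$ is a
contact valuation. The valuation $w'$ is not, because
$C(w')\subsetneq C(w)$.

The ratio $p/d$ can be any rational number in $(0,1)$. Thus every rational
number in $(0,n-1)$ is the log discrepancy of a contact valuation, and every
rational number in $(1,n)$ is the log discrepancy of a valuation which is
not one. The value $1$ is also of the second kind: take $\fra=(x_1)$, $Y=X$
and the weights $(1,1,0,\dots,0)$. Hence the constants in Theorem
\ref{Thm.A} and Corollary \ref{Cor.B} are optimal. The product of the
$k$-dimensional example with $\AAA^{n-k}$ shows the same for Theorem
\ref{Thm.C}.
\end{example}

\end{document}
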